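\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.55cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=2.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ex}{\operatorname{ex}}

\title{A Greedy Sweep for\\ Next-to-Shortest Paths in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a digraph with positive edge weights, the \emph{next-to-shortest path} problem asks for a simple $s$--$t$ path of the least length that exceeds the distance from $s$ to $t$. Chen, Wein and Zhang proved that the problem is solvable in polynomial time. Li then lowered the running time to $O(n^3(m+n\log n))$, and to $O(n^3m)$ for unit weights. We give a simpler, self-contained proof of Li's theorem, by means of a different algorithm that runs in $O(n^4)$ time.

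An optimal path first leaves the shortest-path DAG at some vertex $A$ and last rejoins it at some vertex $B$. The earlier algorithms guess $A$, $B$ and additional information that identifies a usable $s\to A$ prefix. We guess only $A$ and $B$. A single sweep in reverse topological order reserves each vertex for the prefix whenever the earlier decisions allow it, and one exchange of path tails shows that no such decision loses the optimum.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E,w)$ is a simple digraph with $n$ vertices, $m$ edges and positive real edge weights, and $s,t$ are distinct vertices. Call a simple $s$--$t$ path \emph{non-shortest} if its length exceeds the distance $d_G(s,t)$. A \emph{next-to-shortest} path is a non-shortest path of minimum length. The task is to find one, or to report that there is none.

\subsection{Background}

The problem goes back to Lalgudi, Papaefthymiou and Potkonjak~\cite{lpp96}, and it is NP-hard on digraphs if edges may have weight zero~\cite{lp97}. With positive weights, the undirected case was solved by Krasikov and Noble~\cite{kn04} and now takes $O(m+n\log n)$ time~\cite{wu13}, while planar digraphs take $O(n^3)$ time~\cite{ww15}.

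General digraphs with positive weights were first handled by Chen, Wein and Zhang~\cite{cwz} (CWZ), in $O(n^4m^3\log n)$ time. Li~\cite[Theorem~5.3]{li} obtained $O(n^3(m+n\log n))$ time, and $O(n^3m)$ time for unit weights, using $O(n+m+h^2)$ space. Here $h$ counts the vertices that belong to some shortest $s$--$t$ path.

\subsection{Our result}

We prove Li's theorem in a stronger form. Our algorithm (Theorem~\ref{thm:main}) uses the same $O(n+m+h^2)$ space and runs in time
\[
O\bigl(h^4+h^2(m+n\log n)\bigr)\subseteq O(n^4).
\]
This is within both of Li's time bounds, for arbitrary positive weights. The only result used without proof is the running time of Dijkstra's algorithm.

\subsection{Relation to the approaches of CWZ and Li}

The framework is that of CWZ. One fixes an optimal path, with a middle segment $K$ from $A$ to $B$, and looks for disjoint shortest paths $s\to A$ and $B\to t$ that avoid the interior of $K$. CWZ force this by guessing an edge on each of the two paths. Li guesses one vertex on the first path and makes its successor as late as possible in a topological order.

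\emph{What we reuse.} The idea of splicing a piece of $K$ into a path that contradicts optimality is due to CWZ. Our Lemma~\ref{lem:order} is a variant of Li's formulation of it, and Corollary~\ref{cor:barrier} is essentially part of Li's barrier property~\cite[Lemma~4.1, Corollary~4.2]{li}. The completion step and most of the terminology also come from~\cite{li}. The two auxiliary paths and the tail exchange in Lemma~\ref{lem:exchange} are adapted from Li's uncrossing lemma~\cite[Lemma~4.4]{li}.

\emph{What is new.} We choose the prefix by a greedy sweep, with no guess beyond $A$ and $B$. Li's proof locates a boundary edge of the set reachable from $K$, and builds a barrier path from an extremally chosen vertex of $K$. It then reroutes both paths of a reference pair while preserving the boundary edge, and iterates this in a descent argument. The sweep only ever has to resolve the \emph{highest} conflict between two pairs of paths. In that situation the topological order supplies the disjointness we need, and it is enough to replace the tail of one path. The boundary edge, the extremal barrier and the descent all disappear. The dynamic program with rewards becomes a plain Boolean table, and the number of candidate prefixes falls from $O(n^3)$ to $O(n^2)$.

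\subsection{Technical overview}

Knowing $A$ and $B$, one cannot use arbitrary disjoint shortest paths $s\to A$ and $B\to t$. For an example, number the vertices $s,B,p,u,v,c,A,t$ from $0$ to $7$. Take the edges
\[
sB,\ sp,\ sc,\ Bp,\ Bv,\ pu,\ pt,\ uv,\ uA,\ vc,\ cA,\ ct,\ At,
\]
each weighted by the difference of its ends, and add $Au$ and $vB$ with weight $1$. The only non-shortest path is $scAuvBpt$, whose middle segment is $K=AuvB$. There are two pairs of disjoint shortest paths, $(scA,\,Bpt)$ and $(spuA,\,Bvct)$, and the second one blocks $K$. The pairs disagree about which path receives $p$ and which receives $c$. The good pair gives the later vertex, $c$, to its first path.

This preference turns out to be always safe. We visit the vertices in reverse topological order and reserve a vertex for the first path if some pair consistent with our previous decisions has it there. If a good pair needed that vertex on its second path, then either the new pair is also good, or the old second path can be rerouted around the vertex. A good pair therefore survives every step. At the end we read off a prefix and finish it with one run of Dijkstra's algorithm.

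\subsection{Further related work}

Finding two vertex-disjoint paths with prescribed ends is NP-hard in general digraphs~\cite{fhw80}. In a DAG it is solved by the dynamic program of Perl and Shiloach~\cite{ps78} (see also~\cite{fhw80}), which is our Lemma~\ref{lem:dp}. On unweighted graphs, asking for a path of length at least $d_G(s,t)+k$ gives the longest detour problem~\cite{bcdf19,fgl23}, whose case $k=1$ is the existence of a non-shortest path.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls completions. Section~\ref{sec:structure} proves the exchange lemma. Section~\ref{sec:algorithm} describes the sweep, proves it correct and implements it. Section~\ref{sec:conclusion} raises a question about the running time.

\section{Tight paths and completions}\label{sec:prelim}

Paths are simple and may consist of a single vertex. Two paths \emph{meet} if they share a vertex and are \emph{disjoint} otherwise. We write $W[u,v]$ for a subpath of $W$, with a round bracket to omit an end, and $\circ$ for concatenation.

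Put $d(v)=d_G(s,v)$, $d_t(v)=d_G(v,t)$ and $D=d(t)$. We assume $D<\infty$, as otherwise there is nothing to find. Let $H$ be the union of all shortest $s$--$t$ paths, and let $h=|V(H)|$. Because weights are positive, a vertex $v$ is in $H$ exactly when $d(v)+d_t(v)=D$, and an edge $uv$ is in $H$ exactly when $d(u)+w(uv)+d_t(v)=D$. Edges and paths of $H$ are called \emph{tight}.

A tight edge $uv$ has $d(v)-d(u)=w(uv)>0$, so $H$ is acyclic. Fix a topological order $<$ of $H$, and read $u<v$ as ``$u$ is \emph{below} $v$'' or ``$v$ is \emph{above} $u$.'' The lowest vertex is $s$ and the highest is $t$. Tight paths go upward, so any concatenation of tight paths is again a simple tight path.

For a path $W\colon u\to v$ of $G$ with $u,v\in V(H)$, define its \emph{excess}
\[
\ex(W)=d(u)+w(W)+d_t(v)-D=w(W)+d(u)-d(v).
\]
Excess is additive when a path is split at a vertex of $H$, and an $s$--$t$ path $W$ has length $D+\ex(W)$.

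\begin{lemma}\label{lem:excess}
We have $\ex(W)\ge0$, with equality if and only if $W$ is tight.
\end{lemma}

\begin{proof}
Tight edges have excess zero, and hence so do tight paths. If $W$ has a non-tight edge $xy$, then $D<d(x)+w(xy)+d_t(y)\le D+\ex(W)$.
\end{proof}

Let $A,B\in V(H)$ with $A\ne t$ and $B\ne s$. A \emph{feasible pair} $(P,Q)$ for $(A,B)$ consists of disjoint tight paths $P\colon s\to A$ and $Q\colon B\to t$.

Following~\cite{li}, for any tight path $P\colon s\to A$ let $G_P$ be the graph $G$ without the vertices of $P[s,A)$ and without the tight edges leaving $A$. Set $C(P)=d(A)+d_{G_P}(A,t)$.

\begin{lemma}[Completion]\label{lem:completion}
When $C(P)$ is finite, appending a shortest $A\to t$ path of $G_P$ to $P$ gives a non-shortest path of length $C(P)$.
\end{lemma}

\begin{proof}
The two parts share only $A$, and the edge that leaves $A$ is not tight.
\end{proof}

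\section{Exchange structure of a global optimum}\label{sec:structure}

Suppose that a next-to-shortest path $W^*$ exists, and let $\OPT$ be its length. Let $A$ be the tail of its first non-tight edge and $B$ the head of its last non-tight edge. Then
\[
W^*=L_0\circ K\circ R_0,\qquad K=W^*[A,B],
\]
where $(L_0,R_0)$ is a feasible pair for $(A,B)$ and $\ex(K)=\OPT-D$. All feasible pairs in this section are for this $(A,B)$.

Let $S$ be the set of internal vertices of $K$ that belong to $H$. A tight path is \emph{clean} if it avoids $S$, and a \emph{clean pair} is a feasible pair of two clean paths. Thus $(L_0,R_0)$ is a clean pair. For every clean pair $(P,Q)$, the walk $P\circ K\circ Q$ is a simple path of length $\OPT$.

\subsection*{How tight paths meet the middle segment}

\begin{lemma}\label{lem:order}
Let $\sigma$ be a tight path from $s$ to $A$, and let $\tau$ be a tight path from a vertex of $S$ to $t$. If they are disjoint, then some vertex of $\sigma\cap S$ is below some vertex of $\tau\cap S$.
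\end{lemma}

\begin{proof}
Walking along $K$, let $v$ be the first vertex on $\tau$, and let $u$ be the last vertex before $v$ that is on $\sigma$. Since $A\in\sigma$ and $\tau$ starts in $S$, both exist and $v\in S$. By these choices, $\sigma[s,u]\circ K[u,v]\circ\tau[v,t]$ is a simple path. Its excess is
\[
\ex(K[u,v])\le\ex(K)-\ex(K[v,B])<\ex(K),
\]
because the last edge of $K$ is not tight. By the optimality of $W^*$ this excess is zero, so $K[u,v]$ is tight and $u<v$. The first edge of $K$ is not tight either, so $u\ne A$ and hence $u\in S$.
\end{proof}

\begin{corollary}\label{cor:barrier}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A clean path $s\to A$ meets every tight path from $S$ to $t$.
\item A clean path $B\to t$ meets every tight path from $s$ to $S$.
\item If one path of a feasible pair is clean, then so is the other.
\end{enumerate}
\end{corollary}

\begin{proof}
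Part (i) is immediate from Lemma~\ref{lem:order}. Reversing all edges and exchanging $s$ with $t$ exchanges $A$ with $B$ and preserves $S$; this turns (i) into (ii). Part (iii) follows from (i) and (ii), since the two paths are disjoint.
\end{proof}

\subsection*{Exchanging one tail}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $(L,R)$ be a clean pair, and let $(P,Q)$ be a feasible pair that is not clean. Suppose that $y\in P\cap R$ is above every vertex of $L\cap Q$. Then there is a vertex $z\in R\cap Q$ below $y$ such that
\[
\bigl(L,\ R[B,z]\circ Q[z,t]\bigr)
\]
is a clean pair.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:barrier}(iii), $Q$ meets $S$. Let $v$ be its last vertex in $S$. By (i), $Q[v,t]$ meets $L$. Let $c$ and $a$ be the first and last vertices of $Q[v,t]$ on $L$, so that
\[
B<v<c\le a<y.
\]
Choose a tight path $I\colon s\to B$. It is clean by (ii), since $I[s,B)$ lies below all of $R$. Consider the tight paths
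\[
\sigma=I\circ R[B,y]\circ P[y,A],
\qquad
\tau=Q[v,c]\circ L[c,a]\circ Q[a,t].
\]
No vertex of $\sigma\cap S$ is below $y$, whereas $\tau\cap S=\{v\}$ and $v<y$. By Lemma~\ref{lem:order}, $\sigma$ and $\tau$ therefore share a vertex $z$.

The path $I$ lies below $\tau$. The path $P[y,A]$ avoids $Q$ and lies above $L[c,a]$. Hence $z\in R[B,y)$, and in particular $z\notin L$. If $z$ were on $Q[v,c)$, then $Q[v,z]\circ R[z,t]$ would lead from $S$ to $t$ without meeting $L$, contrary to (i). So $z\in Q(a,t]$, and $R[B,z]\circ Q[z,t]$ avoids both $L$ and $S$.
\end{proof}

\section{The sweep and the algorithm}\label{sec:algorithm}

\subsection*{Greedy coloring}

Let $A\ne t$ and $B\ne s$ now be arbitrary vertices of $H$; out-neighbors are always taken in $H$. The \emph{sweep} for $(A,B)$ processes vertices from the top down, using red for the first path and blue for the second. At any moment, a feasible pair $(P,Q)$ for $(A,B)$ \emph{obeys} the coloring if all processed vertices of $P$ are red and all processed vertices of $Q$ are blue.

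Initially only $t$ is processed, and it is blue. The vertices $y$ with $B\le y<t$ are then processed in decreasing order:
\begin{enumerate}[label=(\arabic*)]
\item if some feasible pair $(P,Q)$ that obeys the current coloring has $y\in P$, color $y$ red;
\item otherwise, if $y$ has a blue out-neighbor, color $y$ blue;
\item otherwise, leave $y$ uncolored.
\end{enumerate}
After the sweep, choose any tight path $s\to A$ without blue vertices, if there is one, and call it the \emph{representative} of $(A,B)$.

\begin{theorem}[Coverage]\label{thm:coverage}
If $A,B$ are the ends of the middle segment $K$ of a next-to-shortest path, then $(A,B)$ has a representative $P^*$, and $C(P^*)=\OPT$ however $P^*$ is chosen.
\end{theorem}

\begin{proof}
We claim that at all times some clean pair obeys the coloring. Initially $(L_0,R_0)$ does. Suppose that the clean pair $(L,R)$ obeys it just before $y$ is processed. If $y\in L$, then rule (1) makes $y$ red. If $y\in R$ and $y$ does not become red, then rule (2) makes it blue. So $(L,R)$ still obeys the coloring, unless $y\in R$ and $y$ becomes red.

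In that case let $(P,Q)$ be the pair used in rule (1). It obeys the new coloring, so we are done if it is clean. Suppose it is not. Above $y$, the path $L$ is red and the path $Q$ is blue; also $y\notin Q$. Thus $L\cap Q$ lies below $y$, and Lemma~\ref{lem:exchange} gives a clean pair $(L,\,R[B,z]\circ Q[z,t])$ with $z<y$. This pair avoids $y$, and above $y$ it coincides with $L$ and $Q$. It therefore obeys the new coloring, which proves the claim.

At the end of the sweep, the claim gives a clean pair $(L,R)$ in which $R$ is entirely blue and $L$ has no blue vertex. So a representative $P^*$ exists, and it is disjoint from $R$. By Corollary~\ref{cor:barrier}(iii), $(P^*,R)$ is a clean pair. Hence $K\circ R$ is a path of $G_{P^*}$, and $C(P^*)\le\OPT$. Equality follows from Lemma~\ref{lem:completion}.
\end{proof}

\subsection*{A Boolean two-path table}

To carry out rule (1), let $T_B(u,v)$, for $u,v\in V(H)$, be true if there are disjoint tight paths $s\to u$ and $B\to v$. This table does not depend on $A$. It is computed by the classical recursion of~\cite{ps78}.

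\begin{lemma}\label{lem:dp}
The table $T_B$ can be filled in $O(h^3)$ time and $O(h^2)$ space.
\end{lemma}

\begin{proof}
We have
\[
T_B(u,v)=
\begin{cases}
\text{false}, & u=v\text{ or }v<B,\\
\text{true}, & u<v=B,\\
\bigvee_{u'u\in E(H)}T_B(u',v), & u>v\ge B,\\
\bigvee_{v'v\in E(H)}T_B(u,v'), & v>u\text{ and }v>B.
\end{cases}
\]
The first case is clear. In the second, every tight path $s\to u$ stays below $B$. In the last two, the higher of $u,v$ is not the start of its own path and lies above the whole other path. It can therefore be removed from its path, or appended to it, without affecting disjointness. Each of the $h^2$ entries depends on at most $h$ lexicographically earlier entries.
\end{proof}

\begin{lemma}\label{lem:test}
Rule \textup{(1)} applies to $y$ if and only if, when $y$ is reached,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $y=A$ or $y$ has a red out-neighbor, and
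\item $T_B(y,v)$ is true for some $v<y$ that has a blue out-neighbor.
\end{enumerate}
Consequently, given $T_B$, the sweep for $(A,B)$ takes $O(h^2)$ time.
\end{lemma}

\begin{proof}
Let $(P,Q)$ obey the coloring, with $y\in P$. Then (a) holds. Since $B\le y<t$ and $y\notin Q$, the path $Q$ has an edge $vv'$ with $v<y<v'$. The vertex $v'$ is blue, and $P[s,y]$ and $Q[B,v]$ are disjoint, so (b) holds.

Conversely, assume (a) and (b). By the rules, every red vertex has an all-red tight path to $A$, and every blue vertex has an all-blue tight path to $t$. Take disjoint tight paths $s\to y$ and $B\to v$ as in (b); they have no vertex above $y$. Extend the first to $A$ through red vertices (if $y\ne A$), and the second to $t$ through blue vertices. The two extensions lie above $y$ and have different colors. The result is a feasible pair that obeys the coloring and has $y$ on its first path.

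For the time bound, whenever a vertex is colored, record that color at each of its in-neighbors. Testing (a) and (b) and updating these records take $O(h)$ time per vertex.
\end{proof}

\paragraph{Algorithm.}
Build $H$ and its topological order. For each vertex $B\ne s$ of $H$, fill the table $T_B$. With this table, for each vertex $A\ne t$ of $H$, run the sweep, search for a representative $P$ of $(A,B)$, and compute $C(P)$ if one is found. Return the completed path with the smallest finite value $C(P)$. If no finite value occurs, report that there is no non-shortest path.

\begin{theorem}\label{thm:main}
On every digraph with positive edge weights, the algorithm finds a next-to-shortest path or correctly reports that none exists. It uses $O(n+m+h^2)$ space and
\[
O\bigl(h^4+h^2(m+n\log n)\bigr)
\]
time, where additions and comparisons of weights have unit cost. In particular, its running time is $O(n^4)\subseteq O(n^3(m+n\log n))$, and it is also $O(n^3m)$.
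\end{theorem}

\begin{proof}
Every candidate is a non-shortest path by Lemma~\ref{lem:completion}. If any non-shortest path exists, then some candidate has length $\OPT$ by Theorem~\ref{thm:coverage}. This proves correctness.

Dijkstra's algorithm computes shortest paths from one source in $O(m+n\log n)$ time and linear space~\cite{ft87}. Two runs give $H$. The at most $h$ tables cost $O(h^3)$ each. Each of the at most $h^2$ pairs $(A,B)$ costs $O(h^2)$ for the sweep and the search in $H$, and $O(m+n\log n)$ for the completion. Apart from the graph, we store one table, one coloring and the best path so far. The last two bounds follow from $m\le n^2$ and $2\le h\le\min\{n,m+1\}$, where $h\le m+1$ holds because $s$ reaches every vertex of $H$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

One greedily chosen prefix for each pair $(A,B)$ is enough to find a next-to-shortest path. Counted by edges, a table costs $O(nm)$ time, so the whole algorithm fits in $O(n^2(m+n\log n))$ time except for the search for $v$ in condition (b) of Lemma~\ref{lem:test}. We leave open whether these searches can be done in near-linear total time per sweep.

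\end{document}
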